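# Superharmonic vectors of a routing matrix and their application to a Kingman-type bound for generalized Jackson networks of any size

Claude

*Autonomous unpublished manuscript*

## Abstract

Kingman's inequality bounds the mean length of a single server queue by a constant times $1/(1-\rho)$, where the constant depends only on normalized moments. Jackson's formula gives a sum of such terms for a network with exponential distributions. We ask whether this sum bounds the mean population of every generalized Jackson network, up to a constant that does not depend on the number of nodes, the routing or the loads.

We prove that it does if the normalized interarrival and service times have bounded $q$-th moments for some $q>3$, and that it does not if $q<3$. For $2<q<3$, the bound holds with the extra factor $(1-\rho_{\max})^{-(3-q)/(q-1)}$, and this exponent is optimal.

The proof bounds the population by a supremum over increasing sequences of superharmonic vectors of the routing matrix. This supremum is sublinear in the input. Each source of randomness can therefore be compared separately with a network that has a geometric product form.

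## 1. Introduction

We are concerned with the mean number of customers in a generalized Jackson network. This is an open network of $d$ single server nodes with renewal arrivals, i.i.d. service times and Markovian routing. Let $L_j$ be the stationary number of customers at node $j$, and let $\rho_j<1$ be its load. If all distributions are exponential, Jackson's theorem [11] gives
$$
\mathbb E\sum_{j=1}^d L_j=\sum_{j=1}^d\frac{\rho_j}{1-\rho_j}. \tag{1.1}
$$
No formula is available for general distributions, and one commonly uses approximations that treat the nodes one at a time [19]. For one node, such an approximation is backed by Kingman's bound [12]. Its network version would be
$$
\mathbb E\sum_{j=1}^d L_j\le C\sum_{j=1}^d\frac1{1-\rho_j}, \tag{1.2}
$$
where $C$ depends only on a bound for normalized moments of the interarrival and service times.

For one node with many servers, the corresponding question was open for about fifty years. Li and Goldberg [13] answered it, and Hong [10] obtained small constants for light tails. An approach to networks is sketched in [13] but not carried out. The results toward (1.2) that we know are of three kinds.

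1) *The network is fixed.* Gamarnik and Zeevi [6] and Budhiraja and Lee [3] obtain the order $1/(1-\rho)$ in heavy traffic. Guang, Chen and Dai [8] do so when the loads approach one at widely separated speeds. The constants depend on the network.

2) *The service times are less variable than exponential ones.* For Poisson arrivals, (1.1) is an upper bound if the service times have increasing likelihood ratio (Righter and Shanthikumar [18]) or are constant (Harchol-Balter and Wolfe [9]).

3) *The nodes are identical and in series.* Linear growth in $d$ then follows from last passage percolation. See Glynn and Whitt [7], Baccelli, Borovkov and Mairesse [1], and Martin [16]. Slightly more than two moments suffice here.

We remove these three restrictions together. Theorem 4.1 proves (1.2) for all generalized Jackson networks under a moment bound of any order $q>3$. Theorem 4.2 shows that (1.2) is false for every $q<3$, even for nodes in series. Thus the critical order for networks is three, although it is two for a single queue. We also find the exact order of the worst case loss for $2<q<3$.

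Our proof uses superharmonic vectors, as does the method of Miyazawa [17], who obtained the tail decay rates of the two node network. The invariant vectors of a nonnegative matrix are intractable in that problem. He replaces them by superharmonic vectors that are matched to the boundary, and derives inequalities for the stationary distribution from them. We work with the routing matrix and let the superharmonic vector vary in time. At each moment, it is made harmonic at the idle nodes. This removes all boundary terms, whatever the number of nodes, and leaves a sublinear functional of the input.

It remains to estimate this functional without losing a factor that grows with $d$. We use two auxiliary networks with geometric product forms. The first dominates, in the convex order, the fluctuations that hold customers back. The second is an ordinary Jackson network. It carries out the routing decisions, and so turns their fluctuations into ones of the first kind.

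The paper has five sections and three appendices. Section 2 introduces the functional, and Section 3 estimates it for random inputs. Section 4 states the main results and proves the upper bound. Section 5 lists what remains open. Table 1 collects basic notation. Inequalities between vectors are entrywise.

| Symbol | Meaning |
|---|---|
| $\langle x,y\rangle$ | the inner product $\sum_j x_jy_j$ |
| $\mathbf 1_j$ | the $j$-th unit vector, with $\mathbf 1_0=0$ |
| $\Delta_x$ | the diagonal matrix with diagonal $x$ |
| $a\wedge b$, $a^+$ | $\min(a,b)$, $\max(a,0)$ |
| $C_q$ | a finite constant depending only on $q$, which may change from line to line |

*Table 1: Basic notation*

## 2. Routing matrices and superharmonic vectors

Let $P=(p_{jk})$ be a substochastic matrix on a finite set $V$ of nodes, and let $\lambda\ge0$ be a vector on $V$. We assume the following conditions.

- (2a) $P^n\to0$ as $n\to\infty$.
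- (2b) The solution $\alpha$ of $\alpha=\lambda+P^{\mathsf T}\alpha$ is positive.

We denote the outside by $0$, and put $p_{j0}=1-\sum_{k\in V}p_{jk}$ and $R=I-P^{\mathsf T}$. Define the flows
$$
f_{0j}=\lambda_j,\qquad f_{jk}=\alpha_jp_{jk},\qquad j\in V,\ k\in V\cup\{0\}.
$$
A pair $e=(j,k)$ with $f_e>0$ is called an edge, and we put $r_e=\mathbf 1_j-\mathbf 1_k$. A customer moving along $e$ changes the queue length vector by $-r_e$. We have
$$
\sum_e f_er_e=0,\qquad \sum_{k\in V\cup\{0\}}p_{jk}r_{jk}=R\mathbf 1_j\quad(j\in V). \tag{2.1}
$$

### 2.1 Superharmonic vectors

A vector $h\ge0$ on $V$ is called *superharmonic* if $Ph\le h$. The vector of ones is an example. The next fact is standard in the potential theory of Markov chains.

**Lemma 2.1.** *Let $h$ be superharmonic and $A\subset V$. There is a superharmonic vector $h^A\le h$ such that $h^A=h$ outside $A$ and $Ph^A=h^A$ on $A$.*

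*Proof.* Put $h_0=0$. Run the Markov chain $P$ from $j$ until the first time $n\ge0$ at which it is outside $A$, and let $h^A_j$ be the expected value of $h$ at that time. Optional stopping gives $h^A\le h$. Conditioning on the first step gives $Ph^A=h^A$ on $A$. Outside $A$, we have $Ph^A\le Ph\le h=h^A$. ∎

### 2.2 A sublinear functional

Fix $T>0$ and a superharmonic vector $w$. A *path* is a right-continuous function $[0,T]\to\mathbb R^V$ with left limits. For a path $x$, define
$$
\Psi(x)=\sup\sum_{i=1}^n\langle h_i,\,x(t_i)-x(t_{i-1})\rangle . \tag{2.2}
$$
The supremum is over all partitions $0=t_0<\dots<t_n=T$ and all superharmonic vectors $h_1\le\dots\le h_n\le w$. By right-continuity, a fixed countable family of these sums has the same supremum. Hence $\Psi$ is measurable and obeys Jensen's inequality.

**Lemma 2.2.**

*(a) $\Psi$ is nonnegative, positively homogeneous and countably subadditive. It is unchanged when a constant vector is added to the path.*

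*(b) $\Psi(x)\le2\sum_jw_j\sup_t|x_j(t)|$.*

*(c) If $x\ge0$, then $\Psi(x)\le\langle w,x(T)\rangle$.*

*(d) If $y$ is nondecreasing, then $\Psi(x-Ry)\le\Psi(x)$.*

*Proof.* Part (a) is immediate. The sum in (2.2) equals
$$
\langle h_n,x(T)\rangle-\langle h_1,x(0)\rangle-\sum_{i<n}\langle h_{i+1}-h_i,x(t_i)\rangle,
$$
which gives (b) and (c). Part (d) follows from $\langle h,Ry\rangle=\langle h-Ph,y\rangle$. ∎

The following result bounds a reflected path by $\Psi$. It does not require the path to be nonnegative.

**Theorem 2.1.** *Let $z=x+Ry$ with $z(0)=0$, and let $c\ge0$ be a vector. Suppose that $y$ is continuous, nondecreasing and linear on each interval of a partition $0=s_0<\dots<s_l=T$. Suppose also that $z_j\le c_j$ on $(s_{i-1},s_i)$ whenever $y_j$ has positive slope there. Then*
$$
\langle w,z(T)\rangle\le\Psi(x)+\langle w,c\rangle .
$$

*Proof.* For small $\epsilon>0$, let $t_0<\dots<t_n$ consist of $0$ and the points $s_i-\epsilon$ and $s_i$ for $1\le i\le l$. If $t_i$ is one of the points $s_k-\epsilon$, let $A_i$ be the set of $j$ such that $y_j$ increases on $(t_{i-1},t_i)$. Otherwise, let $A_i=\emptyset$. In both cases, $z_j(t_i)\le c_j$ for $j\in A_i$.

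Put $h_{n+1}=w$ and $h_i=(h_{i+1})^{A_i}$. Since $h_i-Ph_i$ vanishes on $A_i$, the increments of $y$ contribute only on the intervals of length $\epsilon$. Therefore
$$
\begin{aligned}
\Psi(x)&\ge\sum_{i=1}^n\langle h_i,z(t_i)-z(t_{i-1})\rangle-O(\epsilon)\\
&=\langle w,z(T)\rangle-\sum_{i=1}^n\langle h_{i+1}-h_i,z(t_i)\rangle-O(\epsilon).
\end{aligned}
$$
The vector $h_{i+1}-h_i$ is nonnegative and supported on $A_i$, and these vectors sum to at most $w$. So the last sum is at most $\langle w,c\rangle$. Let $\epsilon\downarrow0$. ∎

**Remark 2.1.** If $z\ge0$ and $c=0$, then Lemma 2.2 gives equality in Theorem 2.1. This case is the linear programming dual of the well known minimality property of the reflection map; see Chapter 7 of [5].

For a vector $\delta>0$, let
$$
\Psi_\delta(x)=\Psi\big(t\mapsto x(t)-tR\Delta_\alpha\delta\big).
$$
One may think of $\alpha_j\delta_j$ as the spare capacity of node $j$ that is reserved for the fluctuation $x$. By Lemma 2.2, $\Psi_\delta$ is convex, $\Psi_\delta(0)=0$, and
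$$
\Psi_\delta(bx)=b\,\Psi_{\delta/b}(x)\quad(b>0),\qquad
\Psi_\delta\Big(\sum_sx^{(s)}\Big)\le\sum_s\Psi_{\delta^{(s)}}(x^{(s)})\quad\text{if }\sum_s\delta^{(s)}\le\delta. \tag{2.3}
$$

## 3. Estimates for random inputs

### 3.1 A network with holes

Let $0<\delta_j<\gamma$ for $j\in V$, and put $\delta_0=0$. We define a Markov chain $Z$ on $\mathbb Z_+^V$, whose coordinates count particles. Each edge $(j,k)$ has an independent Poisson clock with rate $(\gamma-\delta_j)f_{jk}$. When it rings, a particle is added to $j$ if $j\neq0$, and then a *hole* is sent to $k$.

A hole at a nonempty node removes one particle and disappears. A hole at an empty node moves on instantly according to $P$. A hole at $0$ disappears. By (2a), every hole makes finitely many moves.

For nodes in series, this is the gap process of PushTASEP [2]. In general, it is a network with negative signals of the kind treated in [4]. We verify its product form directly in Appendix A.

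**Lemma 3.1.** *The chain $Z$ has a stationary distribution under which the $Z_j$ are independent and geometric on $\mathbb Z_+$, with means $(\gamma-\delta_j)/\delta_j$.*

### 3.2 Poisson inputs

We will remove dependence on the past by the usual replacement argument for the convex order.

**Lemma 3.2.** *Let $\xi_1,\dots,\xi_n$ be random paths adapted to a filtration $(\mathcal F_i)$. Let $\zeta_1,\dots,\zeta_n$ be independent random paths, independent of $\mathcal F_n$. Suppose that, almost surely, the conditional law of $\xi_i$ satisfies*
$$
\mathbb E[\Psi_\delta(x+\xi_i)\mid\mathcal F_{i-1}]\le\mathbb E\Psi_\delta(x+\zeta_i)
$$
*for every path $x$. Then $\mathbb E\Psi_\delta(\sum_i\xi_i)\le\mathbb E\Psi_\delta(\sum_i\zeta_i)$.*

*Proof.* For $i=n,n-1,\dots,1$, condition on $\mathcal F_{i-1}$ and $\zeta_{i+1},\dots,\zeta_n$, and replace $\xi_i$ by $\zeta_i$. ∎

**Lemma 3.3.** *Let $\Pi_e$ be independent Poisson processes with rates $\beta_e\le cf_e$, where $c>0$. Let $\chi_e$ be right-continuous $\{0,1\}$-valued processes with finitely many jumps on $[0,T]$, adapted to the joint filtration of the $\Pi_e$. Put*
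$$
X(t)=\sum_er_e\int_0^t\chi_e(s-)\,\big(d\Pi_e(s)-\beta_e\,ds\big).
$$
*If $0<\delta_j\le u$ for all $j$, then*
$$
\mathbb E\Psi_\delta(X)\le\sum_jw_j\,\frac{c+u-\delta_j}{\delta_j}. \tag{3.1}
$$

*Proof.* First suppose that all $\chi_e\equiv1$. Take $Z$ stationary with $\gamma=c+u$. Its clock $\Pi^Z_e$ has rate at least $cf_e$, so we may construct it as the sum of $\Pi_e$ and an independent Poisson process.

Let $Y_{jk}(t)$ count the moves of holes from an empty node $j$ to $k$ by time $t$. Put $Y_j=\sum_kY_{jk}$ and $Y=(Y_j)_{j\in V}$. These counts have finite means by (2a), and
$$
Z(t)=Z(0)+\sum_e\Pi^Z_e(t)r_e+\sum_{j\in V}\sum_kY_{jk}(t)r_{jk}.
$$
Let a bar denote conditional expectation given all the processes $\Pi_e$. Each routing choice of a hole is independent of the clocks and of the past, so $\bar Y_{jk}=p_{jk}\bar Y_j$. By (2.1),
$$
\bar Z(t)=\mathbb EZ(0)+X(t)-tR\Delta_\alpha\delta+R\bar Y(t).
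$$
By Lemma 2.2(c) and (d), every sum in (2.2) for the path $Z-RY$ is at most $\langle w,Z(T)\rangle$. Taking conditional expectations, and then the countable supremum, gives $\Psi_\delta(X)\le\langle w,\bar Z(T)\rangle$. Lemma 3.1 now yields (3.1).

For general $\chi_e$, partition $[0,T]$ into equal cells. On each cell, freeze $\chi_e$ at its value at the left endpoint. Given the past, the contribution of a cell is obtained from the one with all $\chi_e=1$ by deleting some independent centered paths. By Jensen's inequality and Lemma 3.2, (3.1) holds for the frozen process.

As the mesh tends to zero, the frozen process converges to $X$ uniformly, almost surely. Indeed, the $\Pi_e$ and $\chi_e$ have finitely many jumps, so the jump parts eventually agree and the compensators converge. Lemma 2.2(b) and Fatou's lemma complete the proof. ∎

### 3.3 Inputs with finitely many moments

Let $\mathcal M$ be a set of edges, no two of which share a node of $V$. For $e\in\mathcal M$, divide time into *slots* of length $1/(4f_e)$. Choose a uniform point $U_{e,n}$ in the $n$-th slot, independently for all $e$ and $n$. We call these points the *sampling times* of $e$.

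**Lemma 3.4.** *Let $B_{e,n}$ be independent Bernoulli variables with mean $\pi\in(0,1/2]$, independent of the sampling times. Put*
$$
X^\pi(t)=\sum_{e\in\mathcal M}\sum_n(B_{e,n}-\pi)\,1(U_{e,n}\le t)\,r_e .
$$
*If $0<\delta_j\le u$ for all $j$, then*
$$
\mathbb E\Psi_\delta(X^\pi)\le\sum_jw_j\Big(\frac{8\pi+u-\delta_j}{\delta_j}+4\pi\Big).
$$

*Proof.* Put $\epsilon=-\log(1-\pi)$. Then $\pi\le\epsilon\le2\pi$ and $\epsilon/\pi\le1+\epsilon$. Define $X$ as in Lemma 3.3, with $\chi_e\equiv1$, with $\beta_e=4\epsilon f_e$ on $\mathcal M$, and with $\beta_e=0$ elsewhere.

Let $B_{e,n}$ indicate that $\Pi_e$ has a point in the $n$-th slot. If it has, choose $U_{e,n}$ uniformly among those points. Otherwise, choose it uniformly in the slot. These variables have the required joint law.

Let $\bar X$ be the conditional mean of $X$ given all the $B_{e,n}$ and $U_{e,n}$. Given $B_{e,n}=1$ and $U_{e,n}$, the other points in the slot are uniform, and their mean number is $\epsilon/\pi-1$. Thus, when a fraction $\theta$ of the slot has elapsed at time $t$, the slot contributes to $\bar X(t)$ the vector
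$$
\Big[B_{e,n}1(U_{e,n}\le t)+\big((\epsilon/\pi-1)B_{e,n}-\epsilon\big)\theta\Big]r_e .
$$
Its contribution to $(\epsilon/\pi)X^\pi(t)$ is the same with $\theta$ replaced by $1(U_{e,n}\le t)$. The two coefficients agree outside the slot and differ by at most $\epsilon$ inside it.

Using convexity with $\Psi_\delta(0)=0$, and then Lemma 2.2(b), we get
$$
\Psi_\delta(X^\pi)\le\Psi_\delta\big((\epsilon/\pi)X^\pi\big)\le\Psi_\delta(\bar X)+2\epsilon\sum_jw_j .
$$
Now apply Jensen's inequality and Lemma 3.3 with $c=8\pi$. ∎

For $q>2$ and $x\ge1$, define
$$
\Gamma_q(x)=\begin{cases}1,&q>3,\\ (1+\log x)^2,&q=3,\\ x^{(3-q)/(q-1)},&2<q<3.\end{cases} \tag{3.2}
$$

**Theorem 3.1.** *Let $q>2$. Let $t_1<t_2<\cdots$ be all the sampling times in $[0,T]$, and let $e(i)$ be the edge of $t_i$. Let $(\xi_i)$ be adapted to a filtration $(\mathcal F_i)$ in which the sampling times of all edges are $\mathcal F_0$-measurable. Assume that*
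$$
\xi_i\ge-1,\qquad\mathbb E[\xi_i\mid\mathcal F_{i-1}]=0,\qquad\mathbb E[(\xi_i^+)^q\mid\mathcal F_{i-1}]\le1 .
$$
*Put $X(t)=\sum_i\xi_i1(t_i\le t)r_{e(i)}$. If $0<\delta_j\le1$ for all $j$ and $\delta_*=\min_j\delta_j$, then*
$$
\mathbb E\Psi_\delta(X)\le C_q\,\Gamma_q(1/\delta_*)\sum_j\frac{w_j}{\delta_j}.
$$
*If all $\delta_j$ are equal, the factor $\Gamma_q$ can be omitted.*

*Proof.* We cut the $\xi_i$ into layers by size, as is done for percolation weights in [16]. Put
$$
\eta_{i,0}=\xi_i\wedge1,\qquad\eta_{i,s}=(\xi_i-2^{s-1})^+\wedge2^{s-1}\quad(s\ge1),
$$
and let $\xi_{i,s}=\eta_{i,s}-\mathbb E[\eta_{i,s}\mid\mathcal F_{i-1}]$. Then $\xi_i=\sum_s\xi_{i,s}$, and accordingly $X=\sum_sX^{(s)}$.

Let $b_s=2^{s+q+1}$ and $\pi_s=2^{-1-sq}$. We have $\xi_{i,0}\in[-1,2]$. For $s\ge1$, Markov's inequality gives $\xi_{i,s}\in[-2^{(s-1)(1-q)},2^{s-1}]$. In all cases,
$$
\xi_{i,s}\in[-b_s\pi_s,\ b_s(1-\pi_s)].
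$$
A centered variable in an interval is dominated, in the convex order, by the centered variable supported on its endpoints. So Lemma 3.2, applied given $\mathcal F_0$, allows us to replace $X^{(s)}$ by $b_sX^{\pi_s}$.

Next we divide the spare capacity among the layers. Take $g_s\in(0,1]$ and $\omega_s>0$ with $\sum_s\omega_s=1$, and put $\delta^{(s)}_j=\omega_s(g_s\wedge\delta_j)$. Then $\sum_s\delta^{(s)}\le\delta$. Apply (2.3), and use Lemma 3.4 with the vector $\delta^{(s)}/b_s$ and $u=\omega_sg_s/b_s$. This gives
$$
\begin{aligned}
\mathbb E\Psi_\delta(X)&\le\sum_jw_j\sum_s\Big[\frac{8\pi_sb_s^2}{\omega_s(g_s\wedge\delta_j)}+b_s\Big(\frac{g_s}{\delta_j}-1\Big)^++4\pi_sb_s\Big]\\
&\le C_q\sum_jw_j\sum_s\Big[\frac{2^{s(2-q)}}{\omega_s(g_s\wedge\delta_j)}+2^s\Big(\frac{g_s}{\delta_j}-1\Big)^+\Big].
\end{aligned}\tag{3.3}
$$

If all $\delta_j$ are equal, take $g_s=\delta_*$ and $\omega_s$ proportional to $2^{s(2-q)/2}$. The second term in the last bracket vanishes and the first is summable. This proves the last claim.

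In general, take
$$
g_s=\max\big(\delta_*,2^{-s(q-1)/2}\big),\qquad
\kappa_s=\frac{2^{s(2-q)}}{g_s}=\min\Big(2^{s(3-q)/2},\frac{2^{s(2-q)}}{\delta_*}\Big).
$$
Since $g_s\wedge\delta_j\ge g_s\delta_j$, the first term is at most $\kappa_s/(\omega_s\delta_j)$. The second term vanishes if $g_s=\delta_*$. Otherwise, it is at most $2^sg_s/\delta_j=\kappa_s/\delta_j$. With $\omega_s$ proportional to $\sqrt{\kappa_s}$, the last sum over $s$ in (3.3) is therefore at most $2(\sum_s\sqrt{\kappa_s})^2/\delta_j$.

If $q>3$, the bound $\kappa_s\le2^{s(3-q)/2}$ gives $\sum_s\sqrt{\kappa_s}\le C_q$. If $q\le3$, the two expressions in the minimum cross at $2^s=\delta_*^{-2/(q-1)}$, where they equal $\delta_*^{-(3-q)/(q-1)}$. Beyond this point, $\kappa_s$ decreases geometrically. Before it, $\kappa_s$ increases geometrically if $q<3$, and equals one if $q=3$. In every case, $(\sum_s\sqrt{\kappa_s})^2\le C_q\Gamma_q(1/\delta_*)$. ∎

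## 4. Application to generalized Jackson networks

### 4.1 The model and the main results

Let $V=\{1,\dots,d\}$, and let $P$, $\lambda$ and $\alpha$ satisfy (2a) and (2b). The network is described by the following assumptions.

- (4a) If $\lambda_j>0$, external customers arrive at node $j$ at the times $a_{j,n}=A_{j,1}+\dots+A_{j,n}$. The $A_{j,n}\ge0$ are i.i.d. with mean $1/\lambda_j$.
- (4b) Node $j$ has one first-come first-served server and unlimited waiting room. Its service times $S_{j,n}\ge0$ are i.i.d., and $\rho_j=\alpha_j\mathbb ES_{j,1}<1$.
- (4c) The $n$-th customer leaving node $j$ goes to $K_{j,n}\in V\cup\{0\}$. The $K_{j,n}$ are i.i.d. with law $(p_{jk})_k$. All the sequences in (4a)–(4c) are independent.
- (4d) For numbers $q\ge2$ and $m\ge1$, we have $\mathbb E(\alpha_jS_{j,1})^q\le m^q$ for all $j$, and $\mathbb E(\lambda_jA_{j,1})^q\le m^q$ whenever $\lambda_j>0$.

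Since $\rho_j<1$, the first condition in (4d) holds if $\mathbb E(S_{j,1}/\mathbb ES_{j,1})^q\le m^q$.

Let $L_j(t)$ be the number of customers at node $j$, including the one in service, when the network starts empty. Put $\rho_{\max}=\max_j\rho_j$.

**Theorem 4.1.** *Assume (4a)–(4d) with $q>2$. For every superharmonic vector $w$ of $P$ and every $t\ge0$,*
$$
\mathbb E\langle w,L(t)\rangle\le C_q\,m^2\,\Gamma_q\Big(\frac m{1-\rho_{\max}}\Big)\sum_{j=1}^d\frac{w_j}{1-\rho_j}, \tag{4.1}
$$
*and*
$$
\mathbb E\langle w,L(t)\rangle\le\frac{C_q\,m^2}{1-\rho_{\max}}\sum_{j=1}^dw_j . \tag{4.2}
$$
*In particular, if $q>3$, then*
$$
\mathbb E\sum_{j=1}^dL_j(t)\le C_q\,m^2\sum_{j=1}^d\frac1{1-\rho_j}. \tag{4.3}
$$

**Remark 4.1.** By Fatou's lemma, these bounds hold for any weak limit of the laws of $L(t)$ or of their time averages. So they hold for the stationary distribution whenever the network is ergodic. Thus (4.3) proves (1.2). By (1.1), its order cannot be improved when the loads are bounded away from zero.

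**Remark 4.2.** To bound a single queue $L_i$, let $w_j$ be the probability that a customer at $j$ ever visits $i$, with $w_i=1$. Each node then contributes in proportion to this probability.

The next theorem shows that three is the critical order, and that the exponent in (3.2) is optimal. It is proved in Appendix C.

**Theorem 4.2.** *Let $2\le q<3$. For every integer $N\ge4$, there is a series of $N+1$ nodes with Poisson arrivals that satisfies (4a)–(4d) with $m=2$, such that*
$$
\frac1{1-\rho_{\max}}=N,\qquad\sum_j\frac1{1-\rho_j}\le3N,
$$
*while in the steady state*
$$
\mathbb E\sum_jL_j\ge\frac34\Big(\frac N2\Big)^{1+(3-q)/(q-1)} .
$$

### 4.2 A slower network

To prove Theorem 4.1, we compare the network with a slower one. Fix numbers $0<\delta_j\le(1-\rho_j)/16$, and put $n_j=\lceil m^2/\delta_j\rceil$.

We replace node $j$ by an *entry* $j^\circ$, a *server* $j$ and a *router* $j'$. The entry is present only if $\lambda_j>0$. The edges are
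$$
(0,j^\circ),\qquad(j^\circ,j),\qquad(j,j'),\qquad(j',k)\ \text{ for }p_{jk}>0,
$$
and their flows are $\lambda_j$, $\lambda_j$, $\alpha_j$ and $\alpha_jp_{jk}$, respectively. A hat marks the data of this network, as in $\hat P$, $\hat R$ and $\hat\alpha$.

For each of the nodes $v$ that replace $j$, put $\hat w_v=w_j$ and $\delta_v=\delta_j$. Then $\hat w$ is superharmonic for $\hat P$. We apply Sections 2 and 3 to this network and to $\hat w$. The set $\mathcal M$ consists of the edges $(0,j^\circ)$ and $(j,j')$.

We also run a stationary Jackson network $J$ on the same nodes with routing matrix $\hat P$, and call its customers *tokens*. It is driven by independent Poisson clocks $\Pi_e$. The rate is $\beta_e=2f_e$ if $e$ starts at $0$, and $\beta_e=(2+\delta_v)f_e$ if $e$ starts at a node $v$. In the latter case, a ring moves a token along $e$ provided $J_v>0$.

Node $v$ thus has throughput $2\hat\alpha_v$ and service rate $\sigma_v=(2+\delta_v)\hat\alpha_v$. By Jackson's theorem, $J_v(t)$ is geometric with
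$$
\mathbb EJ_v(t)=2/\delta_v . \tag{4.4}
$$
The token network, the sampling times, the interarrival times and the service times are mutually independent.

The slower network starts without customers and follows the rules below. The rules also say when each interarrival or service time is *revealed*. This fixes the filtration for Theorem 3.1.

**Entry.** External customers arrive at $j^\circ$ at the times $a_{j,n}$. Put $a_{j,0}=0$, and let $\nu_j$ be a counter that starts at $0$. At a sampling time $u$ of $(0,j^\circ)$, let $n=\nu_j(u-)$. If $a_{j,n}>u$, nothing happens. Otherwise, the slot is called *active*: customer $n$ moves to the server if $n\ge1$, the variable $A_{j,n+1}$ is revealed, and $\nu_j$ becomes $n+1$.

**Server.** When server $j$ is free and holds at least $n_j$ customers, it starts a batch of $n_j$ customers. The $i$-th batch takes time
$$
H_{j,i}=\max\Big(\sum_{l=(i-1)n_j+1}^{in_j}S_{j,l},\ \frac{n_j}{2\alpha_j}\Big),
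$$
and then moves to the router. Its service times are revealed one by one, at the first $n_j$ sampling times of $(j,j')$ after it starts. The slots have length $1/(4\alpha_j)$, so all are revealed less than $n_j/(2\alpha_j)$ after the start.

**Router.** When a token moves along $(j',k)$ and $j'$ holds a customer, one customer moves with the token.

Let $\hat L(t)$ be the vector of numbers of customers in the slower network. The following comparison is proved in Appendix B.

**Lemma 4.1.** *For all $t\ge0$, $\mathbb E\langle w,L(t)\rangle\le\mathbb E\langle\hat w,\hat L(t)\rangle$.*

The batch servers still have spare capacity.

**Lemma 4.2.** *The rate $\mu_j=n_j/\mathbb EH_{j,1}$ satisfies $(1+3\delta_j)\alpha_j\le\mu_j\le2\alpha_j$.*

*Proof.* We omit the index $j$. The upper bound is clear. Put $\rho'=\max(\rho,3/4)$, so that $\rho'\le1-4\delta$. Let $\zeta=\alpha\sum_{l\le n}S_l-n\rho$. This variable is centered, and its variance is at most $nm^2$. Since $(x-n/4)^+\le x^2/n$ for all real $x$,
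$$
\alpha H_1\le\max(n\rho'+\zeta,\ n/2)\le n\rho'+\zeta+(-\zeta-n/4)^+\le n\rho'+\zeta+\zeta^2/n .
$$
Hence $\alpha\mathbb EH_1\le n\rho'+m^2\le n(1-3\delta)$. ∎

### 4.3 Decomposition of the flows

Let $H_{j,i}(t)$ be obtained from $H_{j,i}$ by integrating out the service times that are not yet revealed at time $t$. Define
$$
X^{\mathrm s}_{0j^\circ}(t)=\sum_{n\le\nu_j(t)}(\lambda_jA_{j,n}-1),\qquad
X^{\mathrm s}_{jj'}(t)=\mu_j\sum_i\big(H_{j,i}(t)-\mathbb EH_{j,1}\big).
$$
Put $X^{\mathrm s}_e=0$ for $e\notin\mathcal M$, and $X^{\mathrm s}=\sum_eX^{\mathrm s}_er_e$.

**Lemma 4.3.** *The process $X^{\mathrm s}/(2m)$ satisfies the assumptions of Theorem 3.1.*

*Proof.* Let $\mathcal F_0$ be generated by the sampling times, $J(0)$ and all the clocks. Let $\mathcal F_i$ also contain what is revealed at the first $i$ sampling times.

An entry uses only revealed interarrival times, and no batch ends before all its service times are revealed. Hence $\mathcal F_{i-1}$ determines all moves out of nodes before $t_i$. It also determines which variable, if any, is revealed at $t_i$. Given $\mathcal F_{i-1}$, that variable has its original law. So the jump at $t_i$ is conditionally centered.

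At an entry, the jump is $\lambda_jA-1\in[-1,\lambda_jA]$, where $A$ is the revealed variable. At a server, it is $\mu_j(g(S)-\mathbb Eg(S))$, where $S$ is the revealed variable and the expectation is over $S$ alone. Here $g$ is a nondecreasing 1-Lipschitz function determined by $\mathcal F_{i-1}$. Since $g(0)\le g(S)\le g(0)+S$, the jump lies in
$$
[-\mu_j\mathbb ES,\ \mu_jS]\subset[-2,\ 2\alpha_jS].
$$
The claim follows from (4d). ∎

Let $F_e(t)$ be the number of customers that have moved along $e$, and let $B_j(t)$ be the busy time of server $j$. We define *virtual flows* $\tilde F_e$ by
$$
\tilde F_{0j^\circ}(t)=\lambda_jt-X^{\mathrm s}_{0j^\circ}(t),\qquad
\tilde F_{jj'}(t)=\mu_jB_j(t)-X^{\mathrm s}_{jj'}(t),\qquad
\tilde F_{j'k}=F_{j'k}.
$$
The remaining flow $\tilde F_{j^\circ j}$ starts at $0$ and is continuous, with slope $4\lambda_j$ on active slots and slope $0$ on the others. Put
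$$
z=-\sum_e\tilde F_er_e .
$$
For comparison, $\hat L=-\sum_eF_er_e$. The unused capacities are
$$
y_{j^\circ}(t)=4\lambda_jt-\tilde F_{j^\circ j}(t),\qquad y_j(t)=\mu_j(t-B_j(t)),
$$
$$
y_{j'}(t)=\sigma_{j'}\int_0^t1\big(J_{j'}(s)>0,\ \hat L_{j'}(s)=0\big)\,ds .
$$

**Lemma 4.4.** *Almost surely, $z$ and $y$ satisfy the assumptions of Theorem 2.1 with $x=z-\hat Ry$, $c_{j^\circ}=1$, $c_j=n_j+1$ and $c_{j'}=n_j$. Furthermore,*
$$
\mathbb E\langle\hat w,\hat L(T)\rangle\le\mathbb E\langle\hat w,z(T)\rangle+m^2\sum_jw_j . \tag{4.5}
$$

*Proof.* Clearly $z(0)=0$, and $y$ is continuous, nondecreasing and piecewise linear with finitely many pieces.

The flow $\tilde F_{j^\circ j}$ equals $\nu_j$ at the endpoints of slots, and $F_{j^\circ j}=(\nu_j-1)^+$. Hence
$$
\tilde F_{j^\circ j}-F_{j^\circ j}\le2. \tag{4.6}
$$
When server $j$ is free, $\tilde F_{jj'}=F_{jj'}$. When it has spent time $\tau$ on its $i$-th batch,
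$$
\tilde F_{jj'}(t)-F_{jj'}(t)=n_j-\mu_j\big(H_{j,i}(t)-\tau\big)\le n_j . \tag{4.7}
$$
To see the inequality, note that either $\tau\le n_j/(2\alpha_j)\le H_{j,i}(t)$, or the batch is fully revealed and $\tau\le H_{j,i}=H_{j,i}(t)$.

We now check the three kinds of nodes.

- The function $y_{j^\circ}$ increases only in slots that are not active. In such a slot, $a_{j,\nu_j}$ exceeds the sampling time. So $z_{j^\circ}(t)=\lambda_j(t-a_{j,\nu_j})\le1/4$.
- The function $y_j$ increases only when the server is free. Then $\hat L_j\le n_j-1$, and (4.6) gives $z_j\le n_j+1$.
- The function $y_{j'}$ increases only when $\hat L_{j'}=0$. Then (4.7) gives $z_{j'}\le n_j$.

Finally, $\langle\hat w,r_e\rangle=0$ for the edges $(j^\circ,j)$ and $(j,j')$. Therefore
$$
\langle\hat w,\hat L(T)-z(T)\rangle=\sum_{j:\lambda_j>0}w_j\big(F_{0j^\circ}(T)-\lambda_jT+X^{\mathrm s}_{0j^\circ}(T)\big).
$$
The last term has mean zero by Lemma 4.3. Lorden's inequality [14] states that a renewal process with interarrival time $A$ of mean $1/\lambda$ has at most $\lambda T+\lambda^2\mathbb EA^2-1$ expected renewals by time $T$. This gives (4.5). ∎

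It remains to identify $z-\hat Ry$. Define $\chi_e$ as follows.

- If $e$ starts at $0$, put $\chi_e=1$.
- If $e$ starts at an entry or a server $v$, put $\chi_e=1(J_v>0)$.
- If $e$ starts at a router $v$, put $\chi_e=1(J_v>0,\ \hat L_v=0)$.

Let
$$
X^{\mathrm p}_e(t)=\int_0^t\chi_e(s-)\big(d\Pi_e(s)-\beta_e\,ds\big),\qquad X^{\mathrm p}=\sum_eX^{\mathrm p}_er_e .
$$

**Lemma 4.5.** *There is a nondecreasing path $y^*$ such that*
$$
z(t)-\hat Ry(t)=J(t)-J(0)+X^{\mathrm p}(t)+X^{\mathrm s}(t)-2t\hat R\Delta_{\hat\alpha}\delta-\hat Ry^*(t). \tag{4.8}
$$

*Proof.* Let $G_e(t)$ count the tokens that have moved along $e$. Then $J-J(0)=-\sum_eG_er_e$, and so
$$
z=J-J(0)+\sum_e(G_e-\tilde F_e)r_e .
$$
Put $I_v(t)=\sigma_v\int_0^t1(J_v(s)=0)\,ds$ for entries and servers, and $I_v=0$ for routers. On an edge leaving an entry or a server $v$, we have $G_e=\sigma_vt-I_v+X^{\mathrm p}_e$. On an edge $e=(j',k)$, the difference $G_e-\tilde F_e$ counts the tokens that moved without a customer. So it equals $p_{jk}y_{j'}+X^{\mathrm p}_e$.

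It follows that, for every edge $e$ leaving a node $v$,
$$
G_e-\tilde F_e=f_et+X^{\mathrm p}_e+X^{\mathrm s}_e+\hat p_e\,(y_v-I_v-b_vt),
$$
where
$$
b_{j^\circ}=(3-\delta_j)\lambda_j,\qquad b_j=\mu_j-(1+\delta_j)\alpha_j,\qquad b_{j'}=\alpha_j .
$$
For an edge leaving $0$, the same formula holds without its last term. By Lemma 4.2 and $\delta_j\le1/16$, we have $b_v\ge2\hat\alpha_v\delta_v$ for all $v$.

Multiply by $r_e$, sum over $e$, and use (2.1). This gives (4.8) with $y^*_v(t)=I_v(t)+(b_v-2\hat\alpha_v\delta_v)t$. ∎

**Remark 4.3.** The tokens are needed because of a sign. A routed customer causes a jump $-r_e$, whereas Lemma 3.3 controls jumps $+r_e$. In (4.8), the former are absorbed in the nonnegative process $J$. The tokens that move alone contribute jumps with the right sign. This is why small routing probabilities and large degrees cause no loss.

### 4.4 Proof of Theorem 4.1

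By Theorem 2.1 and Lemmas 2.2, 4.4 and 4.5,
$$
\langle\hat w,z(T)\rangle\le\sum_jw_j(2n_j+2)+\langle\hat w,J(T)\rangle+\Psi_\delta(X^{\mathrm p})+\Psi_\delta(X^{\mathrm s}). \tag{4.9}
$$
Put $W=\sum_jw_j/\delta_j$, so that $\sum_v\hat w_v/\delta_v\le3W$. The first term of (4.9) is at most $6m^2W$. The second has mean at most $6W$ by (4.4).

For the third term, condition on $J(0)$ and on all sampling, interarrival and service times. The $\chi_e$ are then adapted to the clocks, and $\beta_e\le3f_e$. Lemma 3.3 with $c=3$ and $u=1$ gives $\mathbb E\Psi_\delta(X^{\mathrm p})\le12W$.

For the fourth term, (2.3), Lemma 4.3 and Theorem 3.1 give
$$
\mathbb E\Psi_\delta(X^{\mathrm s})=2m\,\mathbb E\Psi_{\delta/(2m)}\big(X^{\mathrm s}/(2m)\big)\le C_q\,m^2\,\Gamma_q(2m/\delta_*)\,W .
$$

Combining these estimates with Lemma 4.1 and (4.5), we obtain
$$
\mathbb E\langle w,L(T)\rangle\le C_q\,m^2\,\Gamma_q(2m/\delta_*)\,W
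$$
for every $T>0$. The factor $\Gamma_q$ can be omitted if all $\delta_j$ are equal.

The choice $\delta_j=(1-\rho_j)/16$ gives (4.1), since $\Gamma_q(32x)\le C_q\Gamma_q(x)$. The choice $\delta_j=(1-\rho_{\max})/16$ gives (4.2). Taking all $w_j=1$ in (4.1) gives (4.3). ∎

## 5. Concluding remarks

The network version (1.2) of Kingman's bound holds under moments of order above three, and fails under moments of order below three. For $q=2$, Theorem 4.2 shows that the mean population can be of the order of the square of $\sum_j(1-\rho_j)^{-1}$. A two-moment approximation of the order of this sum can therefore be wrong by an unbounded factor in a large network. By (4.2), this cannot happen when $q>2$ and the numbers $1-\rho_j$ are comparable.

Several questions remain. At $q=3$, we do not know whether the logarithmic factor in (4.1) is necessary. We have not optimized $C_q$, and we have not treated nodes with several servers. Our bound also charges a constant to every node, however light its load. For Poisson arrivals and service moments normalized by their means, one may hope to replace $1/(1-\rho_j)$ by $\rho_j/(1-\rho_j)$.

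Finally, the weights in Theorem 4.1 must be superharmonic. The theorem thus does not give $\mathbb EL_i\le C/(1-\rho_i)$ for each node with $C$ independent of the network. A single queue length is in general not a convex functional of the input, so that question seems to need a different method.

## Appendix

### A. Proof of Lemma 3.1

Put $\varrho_j=1-\delta_j/\gamma$. Let $Z$ have independent coordinates with $\mathbb P(Z_j=n)=(1-\varrho_j)\varrho_j^n$. For bounded $\varphi$,
$$
\varrho_j\,\mathbb E\varphi(Z+\mathbf 1_j)=\mathbb E[\varphi(Z);\,Z_j>0]. \tag{A.1}
$$
Fix a bounded function $g_0$. For $k\in V$, let $g_k(z)$ be the expected value of $g_0$ after a hole sent to $k$ in state $z$ has disappeared. Put $g_j^*=\sum_{k\in V\cup\{0\}}p_{jk}g_k$. Then $g_j(z+\mathbf 1_j)=g_0(z)$, and $g_j(z)=g^*_j(z)$ if $z_j=0$.

The generator $\mathcal A$ of the chain satisfies
$$
\mathcal Ag_0(z)=\gamma\sum_k\lambda_k(g_k-g_0)(z)+\gamma\sum_j\alpha_j\varrho_j\,(g^*_j-g_j)(z+\mathbf 1_j).
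$$
Apply (A.1) to $g^*_j-g_j$, which vanishes on $\{z_j=0\}$. This gives
$$
\mathbb E\mathcal Ag_0(Z)=\gamma\sum_{(j,k)}f_{jk}\big(\mathbb Eg_k(Z)-\mathbb Eg_j(Z)\big).
$$
The right side is zero because the flow $f$ is conserved at every point of $V\cup\{0\}$. The jump rates are bounded, so the law of $Z$ is stationary. ∎

### B. Proof of Lemma 4.1

Merge the clocks of router $j'$ into one clock with i.i.d. marks of law $(p_{jk})_k$. Let $K_{j,n}$ be the destination of the $n$-th customer that leaves $j'$. If only finitely many leave, extend the sequence by independent variables.

Whether a ring moves a customer is decided before its mark is examined. By optional skipping, the sequences $(K_{j,n})_n$ have the law in (4c), and they are independent of the interarrival and service times. We drive the original network with these same sequences and times. Let $D_j(t)$ be its number of departures from node $j$.

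We claim that $F_{jj'}\le D_j$ for all $j$. We use induction over the batch completions in order of time. Suppose that the $i$-th batch of server $j$ starts at time $\tau$. Batches have positive duration, so the claim already holds at time $\tau$ for all nodes.

Entries and routers only delay customers, and both networks use the same routing sequences. Hence, by time $\tau$, the original node $j$ has received at least $in_j$ customers and has served at least $(i-1)n_j$. It therefore completes its $in_j$-th service by time
$$
\tau+\sum_{l=(i-1)n_j+1}^{in_j}S_{j,l}\le\tau+H_{j,i}.
$$
This proves the claim. In particular, the number $\hat D_j(t)$ of departures from router $j'$ is at most $D_j(t)$.

Let $N(t)$ be the vector of numbers of external arrivals. The counts $D_j(t)$ have finite means by (2a). In each network, every routing choice is independent of the past. So Wald's identity gives
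$$
\begin{aligned}
\mathbb E\langle w,L(t)\rangle&=\langle w,\mathbb EN(t)\rangle-\langle w-Pw,\mathbb ED(t)\rangle,\\
\mathbb E\langle\hat w,\hat L(t)\rangle&=\langle w,\mathbb EN(t)\rangle-\langle w-Pw,\mathbb E\hat D(t)\rangle .
\end{aligned}
$$
The lemma follows from $w-Pw\ge0$ and $\hat D\le D$. ∎

### C. A counterexample: proof of Theorem 4.2

Put $x=(N/2)^{2/(q-1)}$. Customers arrive in a Poisson process of rate one and visit the nodes $1,\dots,N+1$ in order. At each of the first $N$ nodes, a service time equals $x+1/4$ with probability $x^{-q}$, and equals $1/4$ otherwise. At the last node, it is the constant $1-1/N$.

For $j\le N$, we have $\rho_j=1/4+4/N^2\le1/2$, and the $L^q$ norm of the service time is at most $5/4$. The $L^q$ norm of an interarrival time is at most $6^{1/3}$. So (4d) holds with $m=2$, and the claims about the loads follow.

Consider the stationary regime, which exists because every load is below one [15]. Let $a_n$ be the arrival time of customer $n\in\mathbb Z$. Let $\nu\ge0$ be the least integer such that customer $-\nu$ has a long service time at one of the first $N$ nodes. Then $\nu$ is geometric and independent of the arrival times, and
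$$
\mathbb E\nu=\frac1{(1-x^{-q})^{-N}-1}\le\frac{x^q}N=\frac{Nx}4 .
$$
Customer $-\nu$ reaches the last node no earlier than $a_{-\nu}+x$. Customers do not overtake one another, so customer $0$ leaves no earlier than $a_{-\nu}+x+\nu(1-1/N)$. Since $\mathbb E(a_0-a_{-\nu})=\mathbb E\nu$, the mean sojourn time is at least
$$
x-\mathbb E\nu/N\ge3x/4 .
$$
By Little's law, the mean population equals the arrival rate, which is one, times the mean sojourn time. As $2/(q-1)=1+(3-q)/(q-1)$, the theorem follows. ∎
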